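# Classification of Hénon–Sibony maps with the same Green measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ and $g$ be Hénon–Sibony maps of $\mathbb C^k$ that commute or have the same Green measure. We prove that, in suitable linear coordinates, they have iterates of the form $(\varphi_1,\varphi_2)$ and $(\varphi_1,\varphi_2^{-1})$. In odd dimension, $f$ shares an iterate with $g$ or with $g^{-1}$.

**Mathematics Subject Classification (2020): 37F80, 32H50, 14R10**

## 1. Introduction

By a theorem of Friedland and Milnor [FM], a polynomial automorphism of $\mathbb C^2$ with positive entropy is conjugate to a composition of Hénon maps. In higher dimension, the role of these maps is played by the regular automorphisms of Sibony [Si], called *Hénon–Sibony maps* in [V]. These are the polynomial automorphisms $f$ of $\mathbb C^k$, of degree $d>1$ and with inverse of degree $\delta>1$, such that the indeterminacy sets $I_f^\pm\subset\mathbb P^k$ of $f^{\pm1}$ are disjoint. One has $d^s=\delta^{k-s}$, where $s=\dim I_f^-+1$.

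The *Green functions*
$$G_f^+=\lim d^{-n}\log^+\|f^n\|,\qquad G_f^-=\lim\delta^{-n}\log^+\|f^{-n}\|$$
vanish exactly on the sets $K_f^+$ and $K_f^-$ of points with bounded forward and backward orbit. The *Green measure*
$$\mu_f=(dd^cG_f^+)^s\wedge(dd^cG_f^-)^{k-s}$$
is the measure of maximal entropy. It is supported in the compact set $K_f=K_f^+\cap K_f^-$.

Describing the maps that commute, or that have the same Julia set, is a problem going back to Fatou, Julia and Ritt. For Hénon maps of $\mathbb C^2$, it follows from Lamy [La] and Dujardin–Favre [DF] that $\mu_f=\mu_g$ forces $f^n=g^{\pm m}$ for some $n,m\ge1$. Dujardin [Du] discusses plane automorphisms that are not simultaneously regular, and Zhang [Z] studies regular polynomial endomorphisms. Bisi [Bi] studied the automorphisms of $\mathbb C^3$ that commute with a regular one.

In any dimension, Vigny [V] proved that Hénon–Sibony maps with $K_f^+=K_g^+$ share an iterate. He also observed that equality of the Green measures is not enough: if $\varphi$ is a Hénon map of $\mathbb C^2$, then $(\varphi,\varphi)$ and $(\varphi,\varphi^{-1})$ commute and have the same Green measure. We show that products of this kind are the only exceptions.

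**Theorem 1.1.** *For two Hénon–Sibony maps $f,g$ of $\mathbb C^k$, the following are equivalent.*

1. *$\mu_f=\mu_g$.*
2. *$K_f=K_g$.*
3. *$f$ and $g$ have the same periodic points.*
4. *An iterate of $f$ commutes with an iterate of $g$.*
5. *There are $n,m\geq1$, a linear decomposition $\mathbb C^k=\mathbb C^{k_1}\times\mathbb C^{k_2}$, in which one factor may be absent, and Hénon–Sibony maps $\varphi_i$ of $\mathbb C^{k_i}$ such that*
$$f^n=(\varphi_1,\varphi_2),\qquad g^m=(\varphi_1,\varphi_2^{-1}).$$

*If both factors are present in (5), then the four maps $\varphi_i^{\pm1}$ have the same degree, and $k_1,k_2$ are even.*

**Corollary 1.2.** *Assume that $\mu_f=\mu_g$, or that $f$ and $g$ are defined over a number field and have a Zariski dense set of common periodic points. Then (5) holds. If moreover $\deg f\ne\deg f^{-1}$, which is automatic when $k$ is odd, then $f^n=g^{\pm m}$ for some $n,m\ge1$.*

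The proof is organized as follows. Section 2 reduces the problem to the case $\max(G_f^+,G_f^-)=\max(G_g^+,G_g^-)$. In Section 3, we show that two ways of writing a homogeneous function as such a maximum have a common refinement. We also attach to $g$ a one-parameter family of cones at infinity.

In Section 4, a continuity argument along this family refines the two maxima into a maximum of four functions $G_{++},G_{+-},G_{-+},G_{--}$, which are common eigenfunctions of commuting iterates of $f$ and $g$.

The main task is then to separate the variables. In Section 5, we show that $f$ and $g$ make the same identifications on the part of infinity where $G_{++}$ dominates. In Section 6, this fact and a Hartogs extension produce algebraic varieties on which $G_{++}$ and $G_{--}$ are constant. Section 7 shows that these varieties are parallel affine subspaces.

## 2. Preliminary facts on Green functions

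We use the sup norm and put $R=\mathbb C[z_1,\dots,z_k]$. For a Hénon–Sibony map $f$, let $f_\pm$ be the homogeneous part of top degree of $f^{\pm1}$. We use the following facts from [Si, Chapter 2], [DS2, §5.5] and [DS3, §8].

- The functions $G_f^\pm$ are continuous and psh, with $G_f^+\circ f=dG_f^+$ and $G_f^-\circ f^{-1}=\delta G_f^-$.
- We have $G_f:=\max(G_f^+,G_f^-)=\log^+\|z\|+O(1)$, and $G_f^\pm-\log^+\|z\|$ extends continuously to $\mathbb P^k\setminus I_f^\pm$.
- The set $f_+(\mathbb C^k)=f_-^{-1}(0)$ is a cone of dimension $s$, and $f_+$ induces a finite surjective self-map of it. The symmetric statement holds for $f_-$. The iterate $f^n$ is Hénon–Sibony, with top parts $f_\pm^n$.
- The measure $\mu_f$ is mixing and gives no mass to proper algebraic sets. By [DS4], its support lies in the closure of the set of periodic points.

The first three facts give
$$\begin{gathered}G_f^+(z/\tau)+\log|\tau|\ \text{ extends to a continuous map }\mathbb C^k\times\mathbb C\to[-\infty,\infty);\\ \text{at }\tau=0\text{ it depends only on }f_+(z)\text{ and equals }d^{-1}\log\|f_+(z)\|+O(1).\end{gathered}\tag{2.1}$$

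Choose linear maps $\pi_+:\mathbb C^k\to\mathbb C^s$ and $\pi_-:\mathbb C^k\to\mathbb C^{k-s}$ such that $\ker\pi_\pm$ meets $f_\pm(\mathbb C^k)$ only at $0$. Put
$$x_n=\pi_+\circ f^n,\quad y_n=\pi_-\circ f^{-n},\quad A_n=d^{-n}\log^+\|x_n\|,\quad B_n=\delta^{-n}\log^+\|y_n\|.$$
With $\varepsilon_n=4^{1-n}$, we have
$$\max(A_n,\varepsilon_nG_f)=\max(G_f^+,\varepsilon_nG_f)+O(2^{-n}),\tag{2.2}$$
and likewise for $B_n$ and $G_f^-$. Indeed, the upper bound follows from $A_n\le d^{-n}G_f\circ f^n+O(d^{-n})$. Conversely, suppose $G_f^+(z)\ge\varepsilon_nG_f(z)$. Then $w=f^{n-1}(z)$ satisfies $G_f(f(w))=dG_f(w)$. So $f(w)\sim f_+(w)$ when $w$ is large, and $A_n(z)=G_f^+(z)+O(d^{-n})$.

We also use the *domination principle*. Let $U\geq0$ be a continuous psh exhaustion of $\mathbb C^k$ that vanishes on the support of $(dd^cU)^k$. If a psh function $\psi\le U+O(1)$ is nonpositive on this support, then $\psi\le U$.

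**Lemma 2.1.** *For $a,b>0$, we have $(dd^c\max(aG_f^+,bG_f^-))^k=a^sb^{k-s}\mu_f$. Each of the conditions (1)–(5) implies $G_f=G_g$, and $G_f=G_g$ implies (1) and (2).*

*Proof.* On $\mathbb C^s\times\mathbb C^{k-s}$,
$$(dd^c\max(a\log^+\|x\|,b\log^+\|y\|))^k=a^sb^{k-s}(dd^c\log^+\|x\|)^s\wedge(dd^c\log^+\|y\|)^{k-s},$$
both sides being the same multiple of the Haar measure of the unit torus. Pull back by $(x_n,y_n)$ and let $n\to\infty$. By (2.2), this gives the formula.

By domination, $\operatorname{supp}\mu_f\subset K_g$ implies $G_g\le G_f$. So each of (1), (2), (3) gives $G_f=G_g$. Clearly (5) implies (4). Under (4), each of the compact sets $K_f,K_g$ is invariant under an iterate of the other map, which gives (2). The last assertion follows from the formula. ∎

**Lemma 2.2.** *Let $\varphi$ be a polynomial automorphism and let $d,\delta\geq2$ be integers such that*
$$\max(d^{-1}\log^+\|\varphi\|,\delta^{-1}\log^+\|\varphi^{-1}\|)=\log^+\|z\|+O(1).$$
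*Then $\varphi$ is Hénon–Sibony, $\deg\varphi=d$ and $\deg\varphi^{-1}=\delta$.*

*Proof.* The degrees are at most $d$ and $\delta$, and the homogeneous parts of these degrees have no common zero except $0$. If one of them vanished identically, the other would be a finite map. Then $\varphi$ or $\varphi^{-1}$ would have topological degree $>1$. ∎

We need the following special case of Vigny's theorem.

**Theorem 2.3** ([V, Lemmas 2.1 and 3.3]). *Hénon–Sibony maps with $K_f^+=K_g^+$ and $K_f^-=K_g^-$ share an iterate. Given $f$, only finitely many such $g$ have the same degree as $f$.*

## 3. Splittings and cones at infinity

### Splittings

A *cone* is a reduced affine scheme $X$ of finite type over $\mathbb C$ whose ring is graded by nonnegative rational numbers, with only the constants in degree $0$. A *homogeneous map* $\Phi=(\Phi_i)$ has homogeneous components of positive degrees. It is finite exactly when it vanishes only at the vertex $0$. Put $|\Phi|=\max|\Phi_i|^{1/\deg\Phi_i}$.

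Let $X$ be irreducible, and let $\Omega$ be its space of rational $1$-forms. Call a continuous function $\alpha:X\to[-\infty,\infty)$ *algebraic* if:

- it is psh, or identically $-\infty$, on a dense Zariski open set;
- there is a homogeneous map $\Phi$, called a *model*, such that $\alpha$ depends only on $\Phi$ and $\alpha=\log|\Phi|+O(1)$.

Let $E(\alpha)\subset\Omega$ be the $\mathbb C(X)$-span of the $d\Phi_i$. If $\alpha'\le\alpha+O(1)$, a model of $\alpha'$ is bounded, hence locally constant, on the fibers of $\Phi$. So $E(\alpha')\subset E(\alpha)$, and in particular $E(\alpha)$ does not depend on the model. Also $E(\max(\alpha,\alpha'))=E(\alpha)+E(\alpha')$.

Let $\rho$ be algebraic and finite off $0$. A *splitting* of $\rho$ is a finite family of algebraic functions $\alpha_i$ with $\rho=\max\alpha_i$ and $\sum\dim E(\alpha_i)\le\dim X$. Then $\Omega=\bigoplus E(\alpha_i)$.

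Part (2) below is a nonlinear analogue of the commutation of $M$-projections in a Banach space, which goes back to Cunningham (see [HWW, Chapter I]).

**Lemma 3.1.**

1. *If $\alpha$ belongs to a splitting and $\alpha'$ is algebraic with $E(\alpha')\subset E(\alpha)$, then $\alpha'\le\alpha+O(1)$.*
2. *Given $r$ splittings of $\rho$, the space $\Omega$ is the direct sum of the intersections $E(\alpha^1)\cap\dots\cap E(\alpha^r)$, where $\alpha^j$ runs through the $j$-th splitting. In particular, only finitely many subspaces $E(\alpha)$ arise from splittings of $\rho$.*

*Proof.* (1) Noether normalization gives a finite surjective homogeneous map $(x,y):X\to\mathbb C^{\dim X}$ such that $\alpha=\log|x|+O(1)$ and the $dx_i$ span $E(\alpha)$. A component of a model of $\alpha'$ is algebraic over $\mathbb C(x)$ and integral over $\mathbb C[x,y]$. Its minimal polynomial therefore has coefficients in $\mathbb C(x)\cap\mathbb C[x,y]=\mathbb C[x]$. These coefficients are homogeneous, which gives the bound.

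(2) The intersections are joint eigenspaces of projections, so their sum is direct. We work on a small enough smooth Zariski open set. There, the functions that are not identically $-\infty$ belong to $W^{1,1}_{\rm loc}$. For each member $\alpha$ of a splitting, $\partial\alpha\in E(\alpha)$ almost everywhere, and $\partial\rho=\partial\alpha$ almost everywhere on $\{\rho=\alpha\}$. So at almost every point, $\partial\rho$ lies in one of the intersections.

Suppose they do not span $\Omega$. Then a rational vector field $\xi\ne0$ is annihilated by all of them, and $\rho$ is constant along its integral curves. Choose a regular function $c\neq0$ that vanishes outside our open set and at the zeros and poles of $\xi$. Embed $X$ in an affine space with coordinates $z_i$. The function $\log|c|+\sum|z_i|^2$ has a maximum on the compact set $\{\rho\le0\}$. The integral curve through a maximum point stays in this set, and the function is strictly subharmonic on it. This is a contradiction. ∎

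### The cones attached to a Hénon–Sibony map

Let $g$ be Hénon–Sibony, with invariants $d',\delta',s'$. For $\theta\ge1$, put
$$u=G_g^+,\qquad v=G_g^-,\qquad U_\theta=\max(u,v/\theta).$$
Let $\theta$ vary in a bounded interval, and fix $n\geq2$ with $\varepsilon_n\theta<1/2$ on it. Write $x,y,A,B$ for the objects $x_n,y_n,A_n,B_n$ attached to $g$. By (2.2),
$$U_\theta=\max(A,B/\theta)+O(1).$$
In particular, $(x,y):\mathbb C^k\to\mathbb C^k$ is finite.

For $P\in R$, let $\deg_\theta P=\inf\{c:\log|P|\le cU_\theta+O(1)\}$. On $\mathbb C[x,y]$ this is the weighted degree with weights $d'^n$ and $\theta\delta'^n$. If $c_1,c_2,\dots\in\mathbb C[x,y]$ are the coefficients of the characteristic polynomial of $P$, then
$$\deg_\theta P=\max_i\ i^{-1}\deg_\theta c_i,\tag{3.1}$$
and the infimum is attained. Thus $\theta\mapsto\deg_\theta P$ is piecewise affine with rational coefficients.

Let $\deg_{\theta\pm}P$ be the pair formed by $\deg_\theta P$ and the right derivative of $h\mapsto\deg_{\theta\pm h}P$ at $0$. We order these pairs lexicographically. For $\vartheta\in\{\theta,\theta+,\theta-\}$, let $\mathrm{gr}_\vartheta$ be the graded ring of $(R,\deg_\vartheta)$. If $\theta$ is irrational, the three rings coincide.

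**Lemma 3.2.** *The ring $\mathrm{gr}_\vartheta$ is reduced and finitely generated. For $\theta'$ close to $\theta$ on the corresponding side, $\mathrm{gr}_{\theta'}\simeq\mathrm{gr}_{\theta\pm}$. Given finitely many polynomials, this isomorphism matches their leading classes when $\theta'$ is close enough.*

*Proof.* Since $\deg_\vartheta P^m=m\deg_\vartheta P$, the ring is reduced. By (3.1), it is integral and torsion free over $\mathbb C[x,y]$. It has finite rank, because linearly independent homogeneous elements lift to linearly independent elements of $R$. Hence it lies in the integral closure of $\mathbb C[x,y]$ in a finite reduced $\mathbb C(x,y)$-algebra, and it is a finite module.

Choose polynomials $Q_i$, including the components of $x$ and $y$, whose leading classes generate $\mathrm{gr}_{\theta\pm}$. They generate $R$. Let $I$ be their ideal of relations. For $\theta'$ close to $\theta$, the initial ideal of $I$ for the weights $\deg_{\theta'}Q_i$ equals the one for the weights $\deg_{\theta\pm}Q_i$ [St, Proposition 1.13].

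So the degree function $\omega$ induced on $R$ by the weights $\deg_{\theta'}Q_i$ has graded ring $\mathrm{gr}_{\theta\pm}$. This ring is reduced, so $\omega(P^m)=m\,\omega(P)$. The characteristic equation of $P$ and (3.1) now give $\omega\le\deg_{\theta'}$, and the reverse inequality is clear. For the last assertion, include the given polynomials among the $Q_i$. ∎

Suppose $\theta$ is rational. Choose $Q_i\in R$, of degrees $w_i>0$, whose leading classes generate $\mathrm{gr}_\theta$. Let $N$ be a common denominator of $\theta$ and the $w_i$. The Rees algebra $\mathbb C[\tau,\tau^{Nw_i}Q_i]$ defines an irreducible variety $\mathcal X$ with the following properties.

- The open set $\{\tau\ne0\}$ is $\mathbb C^k\times\mathbb C^*$.
- The fiber $\{\tau=0\}$ is the cone $X=\operatorname{Spec}\mathrm{gr}_\theta$, of pure dimension $k$. It is reduced, so $\mathcal X$ is smooth at general points of each component of $X$.
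- If $\deg_\theta P\le c\in N^{-1}\mathbb Z$, then $\tau^{Nc}P$ is regular on $\mathcal X$. Its restriction to $X$ is the class of $P$ in degree $c$.
- The sets $\{U_\theta+N\log|\tau|\le C\}$ are relatively compact in $\mathcal X$.

The maps $\tau^{N\theta}z$ and $\tau^{Nd'^m}g^m(z)$, for $m$ large, are regular on $\mathcal X$. By (2.1), the functions $u+N\log|\tau|$ and $v/\theta+N\log|\tau|$ therefore extend continuously to $\mathcal X$. The extensions are psh on the smooth locus. Call their restrictions to $X$ respectively $\alpha$ and $\beta$. Again by (2.1), these have models of rank at most $s'$ and $k-s'$. So on each component of $X$, the pair $(\alpha,\beta)$ is a splitting of $\rho:=\max(\alpha,\beta)$.

For $\theta=1$, the cone $X$ is $\mathbb C^k$ with its usual grading.

## 4. Hénon–Sibony maps sharing their Green function

From now on, $G_f=G_g=:G$. For a function $\psi$, put
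$$\mathcal T\psi=\max(d^{-1}\psi\circ f,\ \delta^{-1}\psi\circ f^{-1}).$$
If $\psi\ge0$ and $\mathcal T\psi=\psi$, then iterating gives
$$\psi=\max(d^{-m}\psi\circ f^m,\ \delta^{-m}\psi\circ f^{-m})\qquad(m\ge1),\tag{4.1}$$
because the mixed terms are at most $\psi/4$.

**Proposition 4.1.** *After replacing $f$ by an iterate, $\mathcal Tu=u$ and $\mathcal Tv=v$.*

Call $\theta\ge1$ *admissible* if $\mathcal TU_\theta=U_\theta+O(1)$. The value $1$ is admissible.

Let $\theta$ be rational and admissible. The maps $(z,\tau)\mapsto(f(z),\tau^d)$ and $(z,\tau)\mapsto(f^{-1}(z),\tau^\delta)$ extend to $\mathcal X$. They induce self-maps $F_+,F_-$ of $X$, through which $\mathcal T$ acts on functions on $X$. We have $F_\mp\circ F_\pm=0$. Since $\mathcal T\rho=\rho+O(1)$, the maps $F_\pm$ have no common zero except $0$. Hence $F_+$ is finite on $F_-^{-1}(0)\supset F_+(X)$, and symmetrically.

**Lemma 4.2.** *We have $\dim F_-^{-1}(0)\le s$ and $\dim F_+^{-1}(0)\le k-s$. Moreover, $\mathcal TU_\theta=U_\theta$.*

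*Proof.* Let $M$ be a common multiple of the $w_i$. By a *form* we mean a general linear combination of the $Q_i^{M/w_i}$, or its class on $X$.

Let $r=\dim F_-^{-1}(0)$. Then $F_+$ has rank $r$ on some component $X'$ of $X$. Take a tuple $a$ of $r$ forms and a tuple $b$ of $k-r$ forms. The map $(a\circ F_+^m,b):X'\to\mathbb C^k$ is dominant. Its degree is at least that of $a\circ F_+^{m-1}$ on $\overline{F_+(X')}$, which is $c\,d^{rm}$ for a constant $c>0$.

Isolated solutions of $k$ equations on $X$ persist in nearby fibers of $\tau$. So some fiber of $(a\circ f^m,b):\mathbb C^k\to\mathbb C^k$ has at least $c\,d^{rm}$ isolated points. Bézout's theorem in the variable $f^m(z)$ bounds this number by $C\delta^{(k-r)m}$. Thus $d^r\le\delta^{k-r}$, that is, $r\le s$. The other bound is symmetric.

The operator $\mathcal T$ contracts the uniform distance. So $\mathcal T^mU_\theta$ converges to a continuous psh function $U=U_\theta+O(1)$ with $U\geq0$ and $\mathcal TU=U$. The zero set of $U$ contains $K_f$ and is compact and invariant, so it equals $K_f$.

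Now take tuples $a$ and $b$ of $s$ and $k-s$ forms, and put
$$\psi_m=M^{-1}\max(d^{-m}\log\|a\circ f^m\|,\ \delta^{-m}\log\|b\circ f^{-m}\|).$$
We claim that $\psi_m\to U$ locally uniformly on $\{U>0\}$. Clearly $\psi_m\le U+O(2^{-m})$. By (4.1) and symmetry, it suffices to consider points with $U(z)=d^{-m}U(f^m(z))$. Then $w=f^{m-1}(z)$ is large and $U(f(w))=dU(w)$.

Choose $\tau$ with $|\tau|^N=e^{-U(w)}$. The point $(w,\tau)$ lies in a fixed compact subset of $\mathcal X$, close to $X$. Its image $(f(w),\tau^d)$ is close to $F_-^{-1}(0)$ and stays away from the vertex. Since $a$ has no zero on $F_-^{-1}(0)\setminus\{0\}$, we get $\log\|a(f(w))\|=MU(f(w))+O(1)$. This proves the claim.

Where it is finite, $\psi_m$ is locally a maximum of at most $k$ pluriharmonic functions, so its Monge–Ampère measure vanishes. Hence $(dd^cU)^k$ is supported in $K_f=K_g$. So is $(dd^cU_\theta)^k$, by Lemma 2.1. Domination gives $U=U_\theta$. ∎

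**Lemma 4.3.** *On each component of $X$, the four functions*
$$d^{-1}\alpha\circ F_+,\quad d^{-1}\beta\circ F_+,\quad\delta^{-1}\alpha\circ F_-,\quad\delta^{-1}\beta\circ F_-$$
*form a splitting of $\rho$.*

*Proof.* By Lemma 4.2, the functions $\rho_+=d^{-1}\rho\circ F_+$ and $\rho_-=\delta^{-1}\rho\circ F_-$ form a splitting on each component. So $F_+$ has rank exactly $s$ on each component.

Let $X'$ be a component and let $W=\overline{F_+(X')}$. Then $W$ is an irreducible component of $F_-^{-1}(0)$, and it lies in some component $X''$ of $X$. On $X''$, Lemma 3.1 gives $E(\rho_+)=E_1\oplus E_2$, where $E_1=E(\rho_+)\cap E(\alpha)$ and $E_2=E(\rho_+)\cap E(\beta)$.

Let $\Phi$ be a model of $\alpha$. By the same lemma, $(\Phi,F_-)$ has rank $k-\dim E_2$ on $X''$. Its fibers thus have dimension at least $\dim E_2$ at every point. Near a general point of $W$, the fiber through that point lies in $W$. So $\Phi|_W$ has rank at most $s-\dim E_2=\dim E_1$. Likewise, a model of $\beta$ has rank at most $\dim E_2$ on $W$.

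Therefore $\dim E(\alpha\circ F_+/d)+\dim E(\beta\circ F_+/d)\le s$ on $X'$. The same argument applies to $F_-$. ∎

**Lemma 4.4.** *After replacing $f$ by an iterate, $\mathcal T\alpha=\alpha+O(1)$ and $\mathcal T\beta=\beta+O(1)$ on $X$, for every rational admissible $\theta$.*

*Proof.* First let $\theta=1$, so that $F_\pm=f_\pm$. By Lemma 4.3 applied to $f^j$, each function $d^{-j}\alpha\circ f_+^j$ belongs to a splitting of $\rho$. By Lemma 3.1, two of these functions differ by $O(1)$. So for some $m\ge1$,
$$d^{-m}\alpha\circ f_+^m=\alpha+O(1)\quad\text{on }f_+(\mathbb C^k)=f_-^{-1}(0).$$
This persists for multiples of $m$, and similar relations hold for $\beta$ and for $f_-$. We replace $f$ by an iterate for which all four hold with $m=1$.

Then $\max(\alpha\circ f_+/d,\beta,\rho_-)$ is finite off $0$. Hence $E(\alpha\circ f_+/d)+E(\beta)+E(\rho_-)=\Omega$. Apply Lemma 3.1(2) to $(\alpha,\beta)$ and the splitting of Lemma 4.3. We obtain $E(\beta\circ f_+/d)\cap E(\alpha)=0$, and so $E(\beta\circ f_+/d)\subset E(\beta)$. With the three analogous inclusions, this gives $E(\mathcal T\alpha)\subset E(\alpha)$ and $E(\mathcal T\beta)\subset E(\beta)$. These are equalities by dimension, and Lemma 3.1(1) concludes.

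Now let $\theta>1$. Divide the identity $\max(\mathcal Tu,\mathcal Tv)=\max(u,v)$ by $\theta$, add $N\log|\tau|$, and restrict to $X$. The terms coming from $u$ and $\mathcal Tu$ become $-\infty$. Hence $\mathcal T\beta=\beta$. So $(\alpha,\beta)$ and $(\mathcal T\alpha,\beta)$ are splittings on each component. Lemma 3.1 gives first $E(\mathcal T\alpha)=E(\alpha)$, and then the assertion. ∎

*Proof of Proposition 4.1.* Take the iterate given by Lemma 4.4. Since $1$ is admissible, a value $\theta\geq1$ in a given bounded interval is admissible exactly when
$$A\le\max(\mathcal TA,\mathcal TB/\theta)+O(1),\qquad\mathcal TA\le\max(A,B/\theta)+O(1).\tag{4.2}$$
So the admissible values form an interval. Suppose that its supremum $\theta_0$ is finite, and work in $[1,2\theta_0]$.

Each of $A,B,\mathcal TA,\mathcal TB$ is a rational multiple of $\log^+$ of the norm of a polynomial map. Resolve these four maps on a compactification with normal crossing boundary. We see that the image of $(A,B,\mathcal TA,\mathcal TB)$ lies at bounded Hausdorff distance from a finite union of rational polyhedral cones. On these cones, each condition in (4.2) is either void or of the form $\theta\le c$ with $c$ rational. Thus $\theta_0$ is rational and admissible.

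Consider $\mathcal X$ for $\theta_0$. The functions $|\tau|^Ne^{A}$ and $|\tau|^Ne^{\mathcal TA}$ extend to continuous semialgebraic functions on $\mathcal X$. By (2.2), their restrictions to $X$ are comparable to $e^\alpha$ and $e^{\mathcal T\alpha}$. By Lemma 4.4, they are comparable to each other.

By the Łojasiewicz inequality, on a compact subset of $\mathcal X$ each of them is at most $C$ times the other plus $C|\tau|^{N\kappa}$, for some $\kappa\in(0,1/2)$. Taking $|\tau|^N=e^{-U_{\theta_0}(z)}$ gives
$$A\le\max(\mathcal TA,(1-\kappa)U_{\theta_0})+O(1),\qquad\mathcal TA\le\max(A,(1-\kappa)U_{\theta_0})+O(1).$$
For $\theta=\theta_0/(1-\kappa)$, the function $(1-\kappa)U_{\theta_0}$ is at most both $U_\theta$ and $\mathcal TU_\theta$. So (4.2) holds for this $\theta>\theta_0$, a contradiction.

Hence $\mathcal TU_\theta=U_\theta$ for all rational $\theta\ge1$, by Lemma 4.2. Letting $\theta\to\infty$ gives $\mathcal Tu=u$. Replacing $g$ by $g^{-1}$ gives $\mathcal Tv=v$. ∎

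**Corollary 4.5.** *Some iterates of $f$ and $g$ commute.*

*Proof.* Apply Proposition 4.1 to $(f,g)$ and to $(g,f)$. After iteration, $\mathcal T$ fixes $u$ and $v$, and $g$ preserves $K_f^\pm$. Then $\mathcal T$ fixes $G\circ g^j=\max(d'^ju,\delta'^{-j}v)$. By Lemma 2.2, each map $g^jfg^{-j}$ is Hénon–Sibony of degree $d$. It has the same sets $K^\pm$ as $f$. By Theorem 2.3, two of these maps coincide. ∎

### The four eigenfunctions

From now on, $f$ and $g$ commute, and the conclusion of Proposition 4.1 holds for both $(f,g)$ and $(g,f)$. This setting is unchanged if we exchange the two maps or invert one of them. Define the decreasing limits
$$G_{++}=\lim d^{-n}u\circ f^n,\qquad G_{+-}=\lim d^{-n}v\circ f^n,$$
$$G_{-+}=\lim\delta^{-n}u\circ f^{-n},\qquad G_{--}=\lim\delta^{-n}v\circ f^{-n}.$$
They play the role of the common nef eigenclasses in [DS1].

For $\sigma=(\sigma_1,\sigma_2)\in\{\pm\}^2$, put $\lambda_\sigma(f)=d$ or $1/\delta$ according as $\sigma_1=+$ or $-$. Define $\lambda_\sigma(g)\in\{d',1/\delta'\}$ from $\sigma_2$ in the same way. Extend $\lambda_\sigma$ multiplicatively to words $\gamma=f^ag^b$. By (4.1),
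$$G_\sigma\circ\gamma=\lambda_\sigma(\gamma)G_\sigma,\qquad G\circ\gamma=\max_\sigma\lambda_\sigma(\gamma)G_\sigma.\tag{4.3}$$

Let $h_\sigma=f^{\sigma_11}g^{\sigma_21}$ and $\Lambda_\sigma=\lambda_\sigma(h_\sigma)$. Since $\lambda_{\sigma'}(h_\sigma)\le\Lambda_\sigma/4$ for $\sigma'\ne\sigma$, we have
$$G_\sigma\le\Lambda_\sigma^{-n}G\circ h_\sigma^n\le\max(G_\sigma,4^{-n}G).\tag{4.4}$$
In particular, $G_\sigma$ is continuous and psh.

The part of degree $\Lambda_\sigma$ of $h_\sigma$ is $H_\sigma=f_{\sigma_1}\circ g_{\sigma_2}=g_{\sigma_2}\circ f_{\sigma_1}$. Let $k_\sigma$ be its rank. By Lemma 4.3 with $\theta=1$, the $H_\sigma$ have no common zero except $0$, and
$$k_{++}+k_{+-}=s,\qquad k_{-+}+k_{--}=k-s.$$
If $k_\sigma=0$, then $\deg h_\sigma<\Lambda_\sigma$, and (4.4) gives $G_\sigma=0$.

Let $S_\sigma$ be the integral closure of $\mathbb C[H_\sigma]$ in $R$. It is a finitely generated normal graded ring of dimension $k_\sigma$. Let $\Pi_\sigma:\mathbb C^k\to Y_\sigma=\operatorname{Spec}S_\sigma$ be the natural map. The maps $f_{\sigma_1}$ and $g_{\sigma_2}$ commute with $H_\sigma$ and are finite on the closure of its image. So they induce commuting finite surjective self-maps $\hat f,\hat g$ of $Y_\sigma$.

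## 5. Comparing the two maps at infinity

In this section we assume $k_{++},k_{+-}>0$, and write $S=S_{++}$ and $S'=S_{+-}$.

**Proposition 5.1.** *There is $a\ge1$ such that $(f_+^*)^aS\subset g_+^*S$. Hence, for every $b\ge1$, two points of $Y_{++}$ with the same image under $\hat g^b$ have the same image under $\hat f^{ab}$.*

We will carry an algebraic relation from $\theta=1$ to $\theta_*=d'\delta'$, where $U_{\theta_*}=G\circ g/d'$. Let $\vartheta$ be $\theta$ or $\theta\pm$ with $\theta\in[1,\theta_*]$, excluding $1-$ and $\theta_*+$.

On this interval, $G\circ g\le d'U_\theta$ and $G\le\theta U_\theta$. So we can define homomorphisms $j,j':R\to\mathrm{gr}_\vartheta$ as follows. For $P$ homogeneous of degree $m$, let $j(P)$ be the class of $P\circ g$ in degree $d'm$, and let $j'(P)$ be the class of $P$ in degree $\theta m$. For $\vartheta=\theta\pm$, these degrees are understood together with their derivatives.

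The map $f$ induces an endomorphism $F^*$ of $\mathrm{gr}_\vartheta$ that multiplies degrees by $d$. Since $f$ and $g$ commute, $F^*j=jf_+^*$. Also $F^*j'=j'f_+^*$. Put
$$\mathcal O_\vartheta=\mathrm{gr}_\vartheta\Big/\bigcup_m\ker(F^*)^m .$$

Let $\theta$ be rational. The map $F_+$ has rank $s$ on each component of $X$ and is finite on $F_-^{-1}(0)\supset F_+(X)$. So, for $m$ large, $Z=F_+^m(X)$ is a closed subcone of pure dimension $s$ that does not depend on $m$. Its ring is $\mathcal O_\theta$, and $F_+:Z\to Z$ is finite and surjective.

By (4.3),
$$U_\theta=\max\Big(\frac{G\circ h_{++}\circ g}{d'\Lambda_{++}},\ \frac{G\circ h_{+-}}{\theta\Lambda_{+-}},\ \frac{U_\theta\circ f^{-1}}\delta\Big).$$
Hence $j(H_{++})$, $j'(H_{+-})$ and $F_-$ have no common zero except $0$. So $(j,j')$ defines a finite map $Z\to Y_{++}\times Y_{+-}$, which is onto on each component by dimension.

Let $\mathcal B$ be the normalization of $\mathcal O_\theta$. The derivation $P\otimes P'\mapsto(\deg P')\,P\otimes P'$ of $S\otimes S'$ extends uniquely to a derivation $\xi$ of the total ring of fractions $\operatorname{Frac}\mathcal B$. It preserves the grading and satisfies $\xi F^*=d\,F^*\xi$.

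**Lemma 5.2.** *The derivation $\xi$ preserves $\mathcal B$ and is diagonalizable on it, with rational eigenvalues.*

*Proof.* For this proof we may replace $F_+$ by an iterate $F$ that fixes every component of $Z$, and change $d$ accordingly. Let $D$ be the polar divisor of the vector field $\xi$ on $\operatorname{Spec}\mathcal B$. It is homogeneous. The identity $d\cdot(\xi b)\circ F=\xi(b\circ F)$, for local regular functions $b$, shows that $F^*D\le D$. But $F$ is finite and multiplies degrees by $d$, so $\deg F^*D=d\deg D$. Hence $D=0$, and $\xi\mathcal B\subset\mathcal B$ by normality.

The graded pieces of $\mathcal B$ are finite dimensional, so $\xi$ has a Jordan decomposition. Its nilpotent part is a derivation vanishing on $S\otimes S'$, hence is zero. Finally, an integral equation over $S\otimes S'$ for an eigenvector shows that a positive multiple of its eigenvalue is an integer. ∎

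**Lemma 5.3.** *For $\theta$ rational and $m$ large, there is an embedding $\mathcal O_{\theta\pm}\subset\mathcal B$, compatible with $j|_S$, such that*
$$(F^*)^m\operatorname{Frac}\mathcal B\subset\operatorname{Frac}\mathcal O_{\theta\pm}\subset\operatorname{Frac}\mathcal B.$$

*Proof.* The second coordinate of $\deg_{\theta\pm}$ induces a degree function $\deg'$ on the homogeneous elements of $\mathrm{gr}_\theta$. Its graded ring is $\mathrm{gr}_{\theta\pm}$. For homogeneous $a\in\mathrm{gr}_\theta$, let $\operatorname{top}(a)$ be the largest eigenvalue of $\pm\xi$ occurring in $a|_Z$, or $-\infty$ if $a|_Z=0$. Both functions are multiplied by $r$ when $a$ is replaced by $a^r$. So they can be bounded using integral equations. We claim that
$$\operatorname{top}(a)\le\deg'a,\qquad\deg'((F^*)^ma)=d^m\operatorname{top}(a),\tag{5.1}$$
whenever $F_+^m(X)=Z$.

The classes of $x$ and $y$ are $j(\pi_+g_+^{n-1})$ and $j'(\pi_-g_-^n)$. Their images under $F^*$ have components in $j(S)$ and $j'(S')$. So on $Z$ the components of $x$ and $y$ are eigenvectors of $\xi$, with eigenvalues $0$ and $\delta'^n$. These are the derivatives of their weights with respect to $\theta$. The characteristic equation over $\mathbb C[x,y]$ and (3.1) now give the first inequality. Applied to $(F^*)^ma$, it gives "$\ge$" in the second assertion.

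Conversely, the coefficients $c_i\in S\otimes S'$ of the characteristic polynomial of $a|_Z$ satisfy $\operatorname{top}(c_i)\le i\operatorname{top}(a)$. Pull this equation back by $F_+^m:X\to Z$. By the definitions of $j$ and $j'$, we have $\deg'((F^*)^mc_i)\le d^m\operatorname{top}(c_i)$. This proves (5.1).

Send the class of $a$ in $\deg'$-degree $b$ to the component of $a|_Z$ of eigenvalue $b$. By (5.1), this defines a homomorphism $\mathrm{gr}_{\theta\pm}\to\mathcal B$ with kernel $\bigcup\ker(F^*)^m$. Its image contains the top component of $(F^*)^ma$ for every homogeneous $a\in\mathcal O_\theta$.

For each component $Z_i$ of $Z$, choose a homogeneous element $a_i\ne0$ of the conductor of $\mathcal O_\theta$ that vanishes on the other components. Let $\bar a_i$ be its top component. If $b\in\mathcal B$ is a homogeneous eigenvector, then $\bar a_ib$ is zero or the top component of $a_ib\in\mathcal O_\theta$. So the image contains $(F^*)^m\bar a_i$ and $(F^*)^m(\bar a_ib)$. Each component of $Z$ is the support of exactly one of the elements $(F^*)^m\bar a_i$. Both inclusions follow. ∎

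*Proof of Proposition 5.1.* Say that $\vartheta$ is *good* if there are $m\ge0$ and a $\mathbb C$-algebra homomorphism $\iota:S\to\operatorname{Frac}\mathcal O_\vartheta$ with
$$\iota\circ g_+^*=j\circ(f_+^*)^m\quad\text{on }S.$$
Composing $\iota$ with $F^*$ replaces $m$ by $m+1$. So by Lemma 5.3, a rational $\theta$ is good if and only if $\theta\pm$ is good. For irrational $\theta$ this is trivial. By Lemma 3.2, goodness is therefore locally constant on $[1,\theta_*]$. At $\theta=1$ we have $j=g_+^*$, so $1$ is good. Hence $\theta_*$ is good.

At $\theta_*$, the map $j:R\to\mathrm{gr}_{\theta_*}$ is an isomorphism. It identifies $\mathcal O_{\theta_*}$ with the ring of $f_+(\mathbb C^k)$, which $f_+^*$ embeds in $R$. We thus obtain $\iota:S\to\operatorname{Frac}R$ with $\iota\circ g_+^*=(f_+^*)^m$ for some $m$. Since $S$ is integral over $g_+^*S$, the map $\iota$ is injective and its image is integral over $S$. Hence $\iota(S)\subset S$.

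Let $\mathsf K=\operatorname{Frac}S$, and let $\mathsf f,\mathsf g$ be the endomorphisms of $\mathsf K$ given by $f_+^*,g_+^*$. In the direct limit of $\mathsf K$ under $\mathsf f$ and $\mathsf g$, both become automorphisms. Put $\mathsf M=\bigcup_i\mathsf f^{-i}\mathsf K$. We have algebraic extensions $\mathsf K\subset\mathsf M\subset\mathsf g^{-1}\mathsf M$.

The map $\mathsf f^{-i-m}\iota\,\mathsf g\,\mathsf f^i$ embeds $\mathsf f^{-i}\mathsf g^{-1}\mathsf K$ in $\mathsf M$ and is the identity on $\mathsf K$. So every polynomial over $\mathsf K$ has at least as many roots in $\mathsf M$ as in $\mathsf g^{-1}\mathsf M$. It follows that $\mathsf M=\mathsf g^{-1}\mathsf M$. The finite extension $\mathsf g^{-1}\mathsf K$ of $\mathsf K$ then lies in some $\mathsf f^{-a}\mathsf K$, that is, $\mathsf f^a\mathsf K\subset\mathsf g\mathsf K$. Since $\mathsf gS$ is normal and $S$ is integral over it, $\mathsf f^aS\subset\mathsf gS$. ∎

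## 6. Algebraic leaves

Put $k_1=k_{++}+k_{--}$ and $k_2=k_{+-}+k_{-+}$, and assume that both are positive. Let $\mathbf k\subset\mathbb C$ be a countable algebraically closed field over which $f$ and $g$ are defined. All auxiliary maps below are chosen over $\mathbf k$. A point is *generic* if its coordinates are algebraically independent over $\mathbf k$.

**Proposition 6.1.** *Through each generic point of $\mathbb C^k$ passes an irreducible algebraic variety of dimension $k_2$ on which $G_{++}$ and $G_{--}$ are constant. These functions are also constant on each conjugate of this variety under $\operatorname{Aut}(\mathbb C/\mathbf k)$.*

We construct the variety through an infinitely distant point. Let $L$ be the completed field of Puiseux series in $t$ over $\mathbb C$, with $|t|=e^{-1}$. We use basic facts on affinoid algebras from [BGR].

On $L^k$, put $G=\log^+\|z\|$ and $G_\sigma=\lim\Lambda_\sigma^{-n}G\circ h_\sigma^n$. If the coordinates of $z$ are finite Puiseux sums, then (4.4) shows that this limit exists. It equals the limit of $G_\sigma(z(t))/\log(1/t)$, computed over $\mathbb C$, as $t\to0^+$. So (4.3) and (4.4) hold at these points. By density and uniform convergence on bounded sets, they hold on $L^k$.

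If $G(z)=r>0$, let $\bar z\in\mathbb C^k\setminus\{0\}$ be the reduction of $t^rz$. Say that $\sigma$ *dominates* at $z$ if $G_\sigma(z)=r$. By (4.3), this is equivalent to $H_\sigma(\bar z)\ne0$.

If $++$ dominates at $z$, define the *label* $\ell(z)=\Pi_{++}(\bar z)\in Y_{++}$. Then $++$ also dominates at $f(z)$ and at $g(z)$, and
$$\ell(f(z))=\hat f(\ell(z)),\qquad\ell(g(z))=\hat g(\ell(z)).\tag{6.1}$$

Let $p_\sigma:\mathbb C^k\to\mathbb C^{k_\sigma}$ consist of $k_\sigma$ general linear combinations of the components of $H_\sigma$. It has the same zeros as $H_\sigma$. Choose a linear map $\pi:\mathbb C^k\to\mathbb C^{k_2}$ such that $(p_{++},p_{--},\pi)$ is finite. For $n\ge1$, put
$$x_\sigma=p_\sigma\circ h_\sigma^n,\qquad A_\sigma=\Lambda_\sigma^{-n-1}\log^+\|x_\sigma\|.$$
If $G_\sigma(z)\ge4^{-n}G(z)>0$, then $\sigma$ dominates at $h_\sigma^n(z)$. With (4.4), this gives
$$\max(A_\sigma,4^{-n}G)=\max(G_\sigma,4^{-n}G)\quad\text{on }L^k.\tag{6.2}$$

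For each of the maps $(x_\sigma)_\sigma$ and $(x_{++},x_{--},\pi)$, the leading forms have no common zero except $0$. So $R$ is a finite free module over each of the two corresponding polynomial rings, and
$$G=\max_\sigma A_\sigma=\max(A_{++},A_{--},\log^+\|\pi\|).$$

Fix a generic point $\zeta\in\mathbb C^k$. Put $\eta=\zeta/t\in L^k$ and
$$V_n=\{x_{++}=x_{++}(\eta),\ x_{--}=x_{--}(\eta)\}.$$
The degree of $V_n$ grows with $n$. The next lemma isolates a piece of bounded degree in an arbitrarily large ball.

**Lemma 6.2.** *Let $T\ge1$ be an integer and let $n$ be large. There is an idempotent analytic function $\chi$ on $V_n\cap\{G\le T\}$ with the following property. For $z\in V_n$ with $G(z)=1$, we have $\chi(z)=1$ if and only if*
$$\Pi_\sigma H_\sigma(\bar z)=\Pi_\sigma H_\sigma(\zeta)\quad\text{for }\sigma=++\text{ and }\sigma=--.$$

*Proof.* We construct one idempotent for each of the two conditions and take their product. By symmetry it suffices to treat $\sigma=++$. We may assume $k_{++}>0$, since otherwise the condition is empty.

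For $w=(w_{+-},w_{-+},w_{--})\in\mathbb Q_{\geq0}^3$, let
$$V(w)=\{x_{++}=x_{++}(\eta),\ A_\sigma\le w_\sigma\text{ for }\sigma\ne++\}.$$
This is the preimage of a closed polydisc under a finite map. Its affinoid algebra is free over the Tate algebra of that polydisc, with a basis independent of $w$. If all $w_\sigma\le4T$ and $n$ is large, (6.2) shows that on $V(w)$
$$G_{++}=1,\qquad G_\sigma\le\max(w_\sigma,4^{1-n}T)\quad(\sigma\ne++).\tag{6.3}$$

Call a word $\gamma$ *adapted* to $w$ if $++$ dominates on $\gamma(V(w))$. Suppose that this holds and that $n$ exceeds the exponents of $\gamma$. By (6.1), the label $\ell(h_{++}^n(z))$ is the image of $\ell(\gamma(z))$ under a finite map. Its image under $p_{++}$ is fixed by the equation of $V(w)$. So $\ell\circ\gamma$ takes finitely many values on $V(w)$.

The indicator function of any set of these values is then an analytic idempotent on $V(w)$. Indeed, the coordinates of $\ell\circ\gamma$ are reductions of analytic functions bounded by $1$. Interpolation gives an analytic function whose reduction is the indicator, and Hensel's lemma corrects it to an idempotent.

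By (6.3), the word $h_{++}$ is adapted to $(2,2,2)$. Let $\chi_0$ be the idempotent on $V(2,2,2)$ defined by the condition $\ell(h_{++}(z))=\ell(h_{++}(\eta))$.

We claim that the restriction of $\chi_0$ to $V(0,0,0)$ extends analytically to $V(4T,0,0)$. There is nothing to prove if $k_{+-}=0$. Otherwise take $a$ from Proposition 5.1, choose $b$ with $4^b\ge4T$, and put $\gamma=g^bf^{-ab}$. We have $\lambda_{+-}(\gamma)/\lambda_{++}(\gamma)\le4^{-b}$. So by (6.3), for $n$ large, $\gamma$ is adapted to $(4T,0,0)$ and $f^{-ab}$ is adapted to $(0,0,0)$.

For $z\in V(0,0,0)$ and $z'=f^{-ab}(z)$, we have
$$\ell(\gamma(z))=\hat g^b(\ell(z')),\qquad\ell(z)=\hat f^{ab}(\ell(z')).$$
By Proposition 5.1, the label $\ell(\gamma(z))$ determines $\ell(z)$, and hence $\chi_0(z)$. So on $V(0,0,0)$, the function $\chi_0$ is the indicator of a set of values of $\ell\circ\gamma$. This indicator is analytic on $V(4T,0,0)$, which proves the claim.

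Exchanging $f$ and $g$ gives an extension to $V(0,4T,0)$. In the fixed basis, the coordinates of $\chi_0$ are therefore power series that converge on the three polydiscs given by $(2,2,2)$, $(4T,0,0)$ and $(0,4T,0)$. By logarithmic convexity, as in Hartogs' theorem, they converge on the polydisc given by
$$\tfrac12(2,2,2)+\tfrac14(4T,0,0)+\tfrac14(0,4T,0)=(T+1,T+1,1).$$
So $\chi_0$ extends to an idempotent on $V(T,T,1)$, which contains $V_n\cap\{G\le T\}$. ∎

*Proof of Proposition 6.1.* Let $\Xi$ be the finite set of points $\zeta'\in\mathbb C^k$ such that $\pi(\zeta')=\pi(\zeta)$ and $\Pi_\sigma H_\sigma(\zeta')=\Pi_\sigma H_\sigma(\zeta)$ for $\sigma=++,--$. It lies in the fiber through $\zeta$ of the finite map $(p_{++}H_{++}^n,\,p_{--}H_{--}^n,\,\pi)$. This map is étale along that fiber, because $\zeta$ is generic.

Let $q=(q_1,\dots,q_{k_2})$ be new variables. For $\zeta'\in\Xi$, the implicit function theorem gives a unique $Z_{n,\zeta'}\in\mathbb C[[t,q]]^k$, with constant term $\zeta'$, such that $Z_{n,\zeta'}/t$ satisfies the equations of $V_n$ and $\pi(Z_{n,\zeta'})=\pi(\zeta)+q$.

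*These series converge as $n\to\infty$.* This is a formal version of the construction of the Böttcher coordinate in [HOV]. Fix $\sigma\in\{++,--\}$ with $k_\sigma>0$ and omit it from the notation. Put
$$W=t^{\Lambda^n}h^n(Z_{n,\zeta'}/t),\qquad W_0=t^{\Lambda^n}h^n(\eta).$$
The equations of $V_n$ say that $p(W)=p(W_0)$. The points $\Pi(W)$ and $\Pi(W_0)$ have the same constant term, at which $p:Y\to\mathbb C^{k_\sigma}$ is étale. So $\Pi(W)=\Pi(W_0)$, and hence $pH(W)=pH(W_0)$.

Now $t^{\Lambda^{n+1}}h^{n+1}(Z_{n,\zeta'}/t)\equiv H(W)$ modulo $t^{\Lambda^n}$, and similarly for $\eta$. So $Z_{n,\zeta'}$ solves the rescaled equations of $V_{n+1}$ modulo $t^{4^n}$. By uniqueness, $Z_{n+1,\zeta'}\equiv Z_{n,\zeta'}$ modulo $t^{4^n}$. Let $Z_{\zeta'}$ be the $t$-adic limit.

*The limits are algebraic.* Let $Q$ be a coordinate of a word $\gamma$. Put
$$\lambda=\max(\lambda_{+-}(\gamma),\lambda_{-+}(\gamma)),\qquad\lambda'=\max(\lambda_{++}(\gamma),\lambda_{--}(\gamma)).$$
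Let $c_{i,n}(q)$ be the $i$-th elementary symmetric function of the series $Q(Z_{n,\zeta'}/t)$, for $\zeta'\in\Xi$.

Fix $T$ and let $n$ be large. The set $V_n\cap\{G\le T\}$ is finite and flat over the polydisc $\|q\|\le e^{T-1}$, where $q=t\pi(z)-\pi(\zeta)$. So is its open and closed part $\{\chi=1\}$. By Lemma 6.2, the sheets of this part over $\|q\|<1$ are exactly the $Z_{n,\zeta'}/t$ with $\zeta'\in\Xi$. Hence $\pm c_{i,n}$ is a coefficient of the characteristic polynomial of $Q$ on $\{\chi=1\}$, and it converges on the whole polydisc.

By (4.3) and (6.2), we have $\log|Q|\le\max(\lambda',T\lambda)$ on $V_n\cap\{G\le T\}$. By Cauchy's estimates, the coefficient of $q^\nu$ in $c_{i,n}$ has absolute value at most
$$\exp\big(i\max(\lambda',T\lambda)-(T-1)|\nu|\big).$$
Let $n\to\infty$ and then $T\to\infty$. We find that $c_i=\lim_nc_{i,n}$ is a polynomial in $q$ over $\mathbb C((t))$, of degree at most $i\lambda$.

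Let $\mathcal V$ be the Zariski closure over $\mathbb C((t))$ of the formal germ $Z_\zeta/t$. It contains $\eta$. Taking $\gamma=\mathrm{id}$ above shows that it has dimension $k_2$. On $\mathcal V$, each coordinate of each word $\gamma$ satisfies a monic equation whose $i$-th coefficient is a polynomial in $\pi$ of degree at most $i\lambda$.

*Return to $\mathbb C$.* All these data are defined over a countable subfield of $\mathbb C((t))$ containing $\mathbf k(\eta)$. Embed this field in $\mathbb C$ over $\mathbf k$, sending $\eta$ to the given generic point. Let $V\subset\mathbb C^k$ be an irreducible component, through that point, of the image of $\mathcal V$. The monic equations give
$$\log^+\|\gamma\|\le\lambda\log^+\|z\|+O(1)\quad\text{on }V.$$
Take $\gamma=h_\sigma^m$ with $\sigma\in\{++,--\}$. Then $G_\sigma\le4^{-m}\log^+\|z\|+O(1)$ on $V$, for every $m$. A psh function with this growth is constant on every irreducible algebraic curve in $V$, hence on $V$. The conjugates of $V$ come from other embeddings, so the same argument applies to them. ∎

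## 7. Proof of Theorem 1.1

Condition (5) implies (3) and (4). So by Lemma 2.1, it remains to deduce (5) and the last assertion from $G_f=G_g$. We pass to iterates as in Section 4.

If $k_2=0$, then $G_{+-}=G_{-+}=0$, so $G_f^\pm=G_g^\pm$. Theorem 2.3 then gives $f^n=g^m$. If $k_1=0$, we get $f^n=g^{-m}$ in the same way. Assume now that $k_1,k_2>0$, and put
$$G_1=\max(G_{++},G_{--}),\qquad G_2=\max(G_{+-},G_{-+}).$$
Let $R_i$ be the algebra of polynomials $P$ such that $\log|P|\le CG_i+O(1)$ for some $C$. It is invariant under $f^{\pm1}$ and $g^{\pm1}$.

**Lemma 7.1.** *The algebra $R_i$ has transcendence degree at most $k_i$. There are finitely many $c\in R_i$ and integers $m_c\ge1$ such that $G_i=\max_c m_c^{-1}\log^+|c|+O(1)$.*

*Proof.* By symmetry, take $i=1$. Elements of $R_1$ are bounded, hence constant, on the varieties of Proposition 6.1. These pass through a dense set of points, which proves the first assertion.

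Proposition 6.1 for $(f,g^{-1})$ gives an irreducible variety $V^0$ of dimension $k_1$ on which $G_2$ is constant. Enlarge $\mathbf k$ so that $V^0$ is defined over it. Let $z$ be generic, and let $V\ni z$ be given by Proposition 6.1.

By (4.4), the maps $H_{++}$ and $H_{--}$ vanish at the points at infinity of $V$. Likewise $H_{+-}$ and $H_{-+}$ vanish at those of $V^0$. So the closures of $V$ and $V^0$ in $\mathbb P^k$ do not meet at infinity. Since $k_1+k_2=k$, there is a point $a\in V\cap V^0$.

Let $\Gamma\subset\mathbb C^k\times V^0$ be the smallest variety defined over $\mathbf k$ that contains $(z,a)$. The equality $G_1(z)=G_1(a)$ holds at all conjugates of $(z,a)$. These are dense in $\Gamma$ for the usual topology, so it holds on $\Gamma$. Since $G_2$ is constant on $V^0$, we get
$$\log^+\|a\|=G_1(z)+O(1)\quad\text{on }\Gamma.$$
So $\Gamma\to\mathbb C^k$ is finite and surjective. The coefficients of the characteristic polynomials over $R$ of the coordinates of $a$ are the required polynomials. ∎

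*End of the proof.* Since $\max(G_1,G_2)=\log^+\|z\|+O(1)$, the leading forms of the nonconstant polynomials given by Lemma 7.1 have no common zero except $0$. So we can choose $k$ elements of $R_1\cup R_2$ with algebraically independent leading forms. By the bound on transcendence degrees, exactly $k_i$ of them lie in $R_i$.

Let $\Omega_i$ be the wedge product of the differentials of those in $R_i$, divided by the greatest common divisor of its coefficients. The leading homogeneous parts of $\Omega_1$ and $\Omega_2$ have nonzero wedge product. So
$$\Omega_1\wedge\Omega_2=J\,dz_1\wedge\dots\wedge dz_k,\qquad\deg J=\deg\Omega_1+\deg\Omega_2,$$
where $\deg\Omega_i$ is the largest degree of a coefficient.

The algebra $R_i$ is invariant and has transcendence degree $k_i$. Hence $f^*\Omega_i$ and $g^*\Omega_i$ are multiples of $\Omega_i$ by rational functions. They also have coprime polynomial coefficients, so the multipliers are constant. As $f$ has constant Jacobian, $J\circ f$ is a constant multiple of $J$. By mixing, $J$ is constant $\mu_f$-almost everywhere, and therefore constant.

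It follows that $\Omega_1$ and $\Omega_2$ have constant coefficients. They are decomposable, so their kernels are complementary linear subspaces, preserved by $Df$ and $Dg$. In the corresponding linear coordinates $(z',z'')\in\mathbb C^{k_1}\times\mathbb C^{k_2}$, we have
$$f=(f_1,f_2),\qquad g=(g_1,g_2),\qquad R_1\subset\mathbb C[z'],\qquad R_2\subset\mathbb C[z''].$$

By Lemma 7.1 and Liouville's theorem, $G_{++}$ and $G_{--}$ depend only on $z'$, while $G_{+-}$ and $G_{-+}$ depend only on $z''$. Hence $G_1=\log^+\|z'\|+O(1)$ and $G_2=\log^+\|z''\|+O(1)$. By (4.3) and Lemma 2.2, the maps $f_i$ are Hénon–Sibony with degrees $(d,\delta)$, and the $g_i$ are Hénon–Sibony with degrees $(d',\delta')$. Moreover,
$$G_{f_1}^+=G_{++}=G_{g_1}^+,\quad G_{f_1}^-=G_{--}=G_{g_1}^-,\quad G_{f_2}^+=G_{+-}=G_{g_2}^-,\quad G_{f_2}^-=G_{-+}=G_{g_2}^+.$$

Theorem 2.3 gives $f_1^n=g_1^m$ and $f_2^{n'}=g_2^{-m'}$. Comparing degrees, $(d\delta)^n=(d'\delta')^m$ and $(d\delta)^{n'}=(d'\delta')^{m'}$. So we may take $n=n'$ and $m=m'$, which proves (5).

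Finally, the first factor gives $d^n=d'^m$ and the second gives $\delta^n=d'^m$. So $d=\delta$. The degree relation $d^{s_i}=\delta^{k_i-s_i}$ for $f_i$ then shows that $k_i=2s_i$. ∎

*Proof of Corollary 1.2.* In the arithmetic case we argue as in [DF]. Periodic points are algebraic, since the fixed set of each iterate is a compact algebraic set. Choose a sequence of common periodic points with only finitely many terms in each proper subvariety. By Lee's theorem [Le, Theorem A], the Galois orbits of such a sequence of periodic points of a Hénon–Sibony map equidistribute towards its Green measure. Hence $\mu_f=\mu_g$, and Theorem 1.1 applies.

If $d\ne\delta$, one of the two factors in (5) is absent. If $k$ is odd, then $d^s=\delta^{k-s}$ forces $d\ne\delta$. ∎

## 8. An example

Consider the map $f(x,y,z)=(y+x^2,z+y^2,x)$ of [V, Section 6]. Here $f_+=(x^2,y^2,0)$ and $f_-=(0,0,-z^4)$. The function $\rho$ associated with $G_f$ at $\theta=1$ is
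$$\max(\log|x|,\log|y|,\log|z|),$$
which has a splitting with three members. Nevertheless, by Corollary 1.2, every Hénon–Sibony map with Green measure $\mu_f$ shares an iterate with $f$ or $f^{-1}$. So an extra splitting at infinity need not come from a second map.

**Remark 8.1.** We have used throughout that $f$ and $g$ are Hénon–Sibony in the same affine coordinates. Theorem 1.1 does not cover maps that are only separately conjugate to Hénon–Sibony maps, and it does not describe the full centralizer of $f$ in $\operatorname{Aut}(\mathbb C^k)$.
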